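\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ove}[1]{\overline{#1}}
\newcommand{\mtc}[1]{\mathcal{#1}}
\newcommand{\mtf}[1]{\mathfrak{#1}}
\newcommand{\mts}[1]{\mathscr{#1}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[Genus six curves and K-stability: a direct proof]{Genus Six Curves and K-stability: A Direct Proof for the Last Steps of the Hassett--Keel Program}
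\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be the smooth quintic del Pezzo surface. Zhao proved that for $0\leq c\leq 11/52$, the K-moduli space of the pairs $(\Sigma,cC)$ with $C\in|-2K_\Sigma|$ is a log canonical model of $\ove{M}_6$. We give a short proof, in which both spaces are computed from one section ring on the stack of ADE quintic del Pezzo pairs. It needs neither the explicit wall-crossings of the K-moduli spaces nor the limits of canonical curves along the boundary of $\ove{M}_6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The smooth quintic del Pezzo surface $\Sigma$ contains a general curve of genus six as a member of $|-2K_\Sigma|$, in only one way up to $\Aut(\Sigma)\simeq\mtf{S}_5$. This leads to two series of birational models of $\ove{M}_6$. The first consists of the K-moduli spaces $\ove{M}^K(c)$, $0<c<1/2$, of K-polystable $\mb{Q}$-Gorenstein degenerations of the pairs $(\Sigma,cC)$. For $c=0$ the curve is forgotten, and $\ove{M}^K(0)$ is the point $[\Sigma]$. The second consists of the log canonical models
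$$\ove{M}_6(\alpha):=\Proj\bigoplus_{n\geq0}H^0\left(\ove{\mtc{M}}_6,n(K_{\ove{\mtc{M}}_6}+\alpha\delta)\right),\qquad K_{\ove{\mtc{M}}_6}=13\lambda-2\delta,$$
of the Hassett--Keel program. In this article we give a new proof of the main theorem of \cite{Zha23}, which compares the two series.

\begin{theorem}\label{main}\textup{(Theorem \ref{iso}, Corollary \ref{walls}; ref. \cite[Theorem 1.3]{Zha23})}
For every rational number $c\in\left[0,\frac{11}{52}\right]$, one has
$$\ove{M}_6(\alpha(c))\simeq\ove{M}^K(c),\qquad\text{where}\quad \alpha(c)=\frac{32-19c}{94-68c}\in\left[\frac{16}{47},\frac{97}{276}\right].$$
Consequently, the walls of $\ove{M}_6(\alpha)$ below $\frac{97}{276}$ are
$$\left\{\frac{16}{47},\frac{35}{102},\frac{19}{55},\frac{41}{118},\frac{22}{63},\frac{47}{134}\right\}.$$
\end{theorem}

The third wall $\alpha(2/19)=19/55$ is misprinted as $29/55$ in \cite{Zha23}.

The proof in \cite{Zha23} rests on two explicit analyses. One is due to M\"uller \cite{Mul14}. He finds the images in $|-2K_\Sigma|/\mtf{S}_5$ of $\Delta_1,\Delta_2,\Delta_3$ and of the Gieseker--Petri divisor, and computes the discrepancies from five test families and the Gieseker--Petri class. The other is the description of the K-moduli wall-crossings in \cite{Zha24}. It uses the classification of del Pezzo surfaces of index at most three, and decides K-stability stratum by stratum on each surface.

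Our proof of the isomorphism uses neither analysis. Let $\mtc{P}$ be the stack of all pairs $(X,C)$, stable or not, where $X$ is an ADE quintic del Pezzo surface and $C\in|-2K_X|$. We show that both spaces are the Proj of the section ring of the CM line bundle on $\mtc{P}$. There are three steps.
\begin{enumerate}[(1)]
\item For $c<11/52$, all K-semistable pairs lie in $\mtc{P}$. This follows from a volume bound, Riemann--Roch and convexity.
\item For $c>1/17$, they fill $\mtc{P}$ up to codimension two, because K-moduli spaces are proper and one particular pair is unstable. For $c\leq1/17$ a divisor may be missing, but sections extend across it.
\item Sections of multiples of $K_{\ove{\mtc{M}}_6}+\alpha\delta$ extend across $\Delta_1,\Delta_2,\Delta_3$, since these divisors are swept out by suitable pencils. So their images need not be known.
\end{enumerate}
The list of walls then follows, as in \cite{Zha23}, by substituting the known K-moduli walls into $\alpha(c)$. This substitution is our only use of \cite{Zha24}. The VGIT results of \cite{Zha23} play no role here.

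Several ideas are borrowed. Section rings are compared along a birational contraction in \cite{Fed12,Mul14,Zha23}. Bounding singularities by local volumes, and exploiting properness, are standard for explicit K-moduli (ref. \cite{ADL23,Zha24}). So is reading the $S$-invariant from an Okounkov body (ref. \cite{BJ20}). The unstable pair in (2) appears in \cite{Mul14,Zha24}, and the thresholds $1/17$ and $11/52$ were found in \cite{Zha24}. Step (3) is the argument of \cite[Section 2]{FP05}, with rational surfaces in place of K3 surfaces.

\section{Preliminaries}

In this section, we introduce $\mtc{P}$ and state the general results that we use. We work over $\mb{C}$, and $c$ and $\alpha$ are always rational.

For a $\mb{Q}$-line bundle $L$ on a smooth irreducible stack $\mtc{Z}$, we write $R(\mtc{Z},L)=\bigoplus_m H^0(\mtc{Z},mL)$, where $m\geq 0$ runs over the multiples of a sufficiently divisible integer. An open substack is \emph{big} if its complement has codimension at least two. Restriction to a big open substack does not change $R(\mtc{Z},L)$.

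\subsection{Geometry of quintic del Pezzo pairs}

Let $X$ be an ADE quintic del Pezzo surface. The system $|-K_X|$ embeds $X$ in $\mb{P}^5$, we have $h^0(-2K_X)=16$, and $-kK_X$ has no higher cohomology for $k\geq0$. Up to isomorphism there is one smooth such surface $\Sigma$, and one surface $\Sigma_0$ whose only singularity is an $A_1$-point (ref. \cite[Section 8]{CT88}). The latter is obtained by blowing up four points of $\mb{P}^2$, exactly three of them collinear, and contracting the $(-2)$-curve.

The deformations of $X$ are unobstructed, and they realize all deformations of its singularities (ref. \cite[Proposition 3.1]{HP10}). Hence every $X$ deforms to $\Sigma$, and every singular $X$ deforms to $\Sigma_0$. The stack $\mtc{P}$ is a $\mb{P}^{15}$-bundle over the stack of these surfaces. It is therefore a smooth irreducible quotient stack, and
$$\mtc{P}=\mtc{P}^\circ\sqcup\mtc{G},\qquad \mtc{P}^\circ=\big[\,|-2K_\Sigma|/\mtf{S}_5\,\big].$$
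Here $\mtc{G}$ is closed and irreducible, and its general point is a pair on $\Sigma_0$.

\begin{lemma}\label{nodal}
The open substack $\mtc{U}\subseteq\mtc{P}$ where $C$ is integral with at worst nodes is big.
\end{lemma}

\begin{proof}
It meets $\mtc{G}$ by Bertini's theorem. So it is enough to show that it contains a general pencil in $|-2K_\Sigma|$. This is a Lefschetz pencil, so each member has at most one singular point, which is a node. A reducible member $A+B$ would thus have $A\cdot B\leq1$. But $d=-K_\Sigma\cdot A$ lies between $1$ and $9$, and the Hodge index theorem gives $A\cdot B=2d-A^2\geq 2d-d^2/5>1$.
\end{proof}

A smooth curve of genus six is \emph{special} if it is trigonal, a plane quintic, hyperelliptic or bielliptic. These loci have dimensions $13$, $12$, $11$ and $10$, while $\dim M_6=15$.

\begin{theorem}\label{classical}\textup{(ref. \cite[(5.14)]{AH81}, \cite[Section 1]{AK11})}
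The canonical model of a non-special smooth curve of genus six is a quadric section of a unique ADE quintic del Pezzo surface in $\mb{P}^5$.
\end{theorem}

\subsection{K-stability and K-moduli}

Let $X$ be a klt del Pezzo surface with $K_X^2=5$, let $D\sim_{\mb{Q}}-2K_X$ be effective, and let $0\leq c<1/2$. For a prime divisor $E$ on a resolution $\pi:Y\to X$, denote by $A_{X,cD}(E)$ its log discrepancy, and set
$$S_X(E)=\frac15\int_0^\infty\vol(-\pi^*K_X-tE)\,dt.$$
We use the following facts.
\begin{enumerate}[(K1)]
\item The pair $(X,cD)$ is K-semistable if and only if $A_{X,cD}(E)\geq(1-2c)S_X(E)$ for all $E$ (ref. \cite{Fuj19,Li17}). This condition is open in families (ref. \cite{BLX22}). The surface $\Sigma$ is K-stable (ref. \cite{PW18}).
\item If $(X,cD)$ is K-semistable and $X$ has a quotient singularity with local fundamental group $G$, then $5(1-2c)^2\leq 9/|G|$ (ref. \cite[Proposition 4.6]{LL19}; the local volume is at most $4/|G|$).
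\item For $0<c<1/2$, let $\mtc{M}^K(c)$ be the stack of K-semistable pairs $(X,cD)$ with a $\mb{Q}$-Gorenstein smoothing to pairs $(\Sigma,cC)$, $C\in|-2K_\Sigma|$. It is smooth, and its universal divisor is flat. It has a normal projective good moduli space $\ove{M}^K(c)$, to which the CM line bundle descends as an ample $\mb{Q}$-line bundle $\Lambda_c$ (ref. \cite[Proposition 2.12, Theorems 2.18, 2.19, 2.21]{ADL23}).
\item For $0<c<1/2$ and $0<\varepsilon\ll1$, there is an open immersion $\mtc{M}^K(c-\varepsilon)\subseteq\mtc{M}^K(c)$. It induces a projective birational morphism $\ove{M}^K(c-\varepsilon)\to\ove{M}^K(c)$ (ref. \cite[Theorem 1.2]{ADL24}).
\end{enumerate}

\section{Stability of pairs}

In this section, we show that $\mtc{M}^K(c)$ is open in $\mtc{P}$ for $0<c<11/52$, and we study its complement in codimension one.

\subsection{Non-Gorenstein surfaces}

\begin{lemma}\label{S}
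Let $X$ be a del Pezzo surface with $K_X^2=5$ whose singularities are ADE or of type $\frac14(1,1)$. If $E$ is the $(-4)$-curve over a point of the second type, then $S_X(E)\geq\frac{13}{15}$.
\end{lemma}

\begin{proof}
Let $\pi:Y\to X$ be the minimal resolution; it is a rational surface. Let $B$ be the sum of the $(-4)$-curves on $Y$, which are disjoint. Put
$$N=-\pi^*K_X=-K_Y-\tfrac12B,\qquad M=-K_Y-B-E=N-\tfrac12B-E.$$
Then $M-K_Y=2N-E$. Since $N$ is nef and $N\cdot(K_Y-M)<0$, we have $h^2(M)=0$. Riemann--Roch gives
$$h^0(M)\geq1+\tfrac12\left(N-\tfrac12B-E\right)\cdot(2N-E)=1+\tfrac12(10-2-4)=3.$$

Fix $p\in E$. To an effective $\mb{Q}$-divisor $tE+Z\sim_{\mb{Q}}N$, where $Z$ does not contain $E$, attach the point $(t,\ord_p(Z|_E))\in\mb{R}^2$. The closure $\Gamma$ of the set of these points is the Okounkov body of $N$. It is convex of area $\frac12\vol(N)=\frac52$ (ref. \cite[Sections 1, 2]{LM09}). As $N$ is semiample, $\Gamma$ projects onto an interval $[0,\tau]$ of the $t$-axis. Let $h(t)$ be the length of the slice of $\Gamma$ over $t$. The function $h$ is concave on $[0,\tau]$, and $h(t)\leq4t$ because $Z\cdot E=4t$. The part of $\Gamma$ with $t>s$ lies in a translate of the body of $N-sE$, so its area is at most $\frac12\vol(N-sE)$. Integrating over $s$ gives
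$$S_X(E)\geq\frac25\int_0^\infty t\,h(t)\,dt.$$

The divisors in $|M|+\frac12B+E$ give $h^0(M)\geq3$ distinct points of $\Gamma$, all in $(\frac32+\mb{Z}_{\geq0})\times\mb{Z}$. Hence $h(\frac32)\geq2$ or $\tau\geq\frac52$. Accordingly, define a function $g$ supported on $[0,b]$ by
$$b=\tfrac32,\quad g(t)=\min\{4t,2\},\qquad\text{or}\qquad b=\tfrac52,\quad g(t)=\min\{4t,\tfrac52-t\}.$$
In both cases $\int g=\frac52=\int h$. The difference $h-g$ is non-positive on $[0,\frac12]$, concave on $[\frac12,b]$, and non-negative on $[b,\infty)$. So there is a $t_0$ with $(t-t_0)(h(t)-g(t))\geq0$ for all $t\geq 0$, and therefore $\int th\geq\int tg$. The last integral is $\frac{13}{6}$ in the first case and $\frac52$ in the second. Thus $S_X(E)\geq\frac25\cdot\frac{13}{6}=\frac{13}{15}$.
\end{proof}

\begin{prop}\label{open}
For $0<c<\frac{11}{52}$, the stack $\mtc{M}^K(c)$ is the open substack of $\mtc{P}$ where $(X,cC)$ is K-semistable.
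\end{prop}

\begin{proof}
Let $(X,cD)\in\mtc{M}^K(c)$, and note that $1-2c>\frac{15}{26}$. As $X$ is klt and $\mb{Q}$-Gorenstein smoothable, each of its non-ADE singularities is of type $\frac{1}{dn^2}(1,dna-1)$ with $n\geq2$ and $\gcd(a,n)=1$ (ref. \cite[Proposition 3.10]{KSB88}). By (K2) we have $dn^2<\frac95\left(\frac{26}{15}\right)^2<6$, which leaves only $\frac14(1,1)$. If such a point occurs, Lemma \ref{S} gives
$$A_{X,cD}(E)\leq A_X(E)=\frac12=\frac{15}{26}\cdot\frac{13}{15}<(1-2c)S_X(E),$$
contradicting (K1). So $X$ is an ADE quintic del Pezzo surface.

Let $(\mts{X},\mts{D})$ be a smoothing of $(X,D)$ over a curve. The divisor $\mts{D}+2K_{\mts{X}}$ is linearly trivial on the generic fiber, and hence near the integral fiber $X$. Since $\mts{X}$ is Gorenstein along $X$, we get that $D$ is a Cartier divisor in $|-2K_X|$. By flatness the universal divisor is then relatively Cartier, so $\mtc{M}^K(c)$ is a substack of $\mtc{P}$. Conversely, every pair in $\mtc{P}$ is smoothable, and K-semistability is open.
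\end{proof}

\subsection{The unstable locus in codimension one}

\begin{prop}\label{big}
Let $0<c<\frac{11}{52}$. Then $\mtc{M}^K(c)\cap\mtc{P}^\circ$ is big in $\mtc{P}^\circ$. If $c>\frac1{17}$, then $\mtc{M}^K(c)$ is big in $\mtc{P}$.
\end{prop}

\begin{proof}
If $C\in|-2K_\Sigma|$ has at worst nodes, then $(\Sigma,\frac12C)$ is log canonical. Since $\Sigma$ is K-semistable,
$$A_{\Sigma,cC}=(1-2c)A_\Sigma+2cA_{\Sigma,\frac12C}\geq(1-2c)S_\Sigma.$$
The first claim now follows from Lemma \ref{nodal}.

As $\mtc{G}$ is irreducible, it remains to show that $\mtc{M}^K(c)$ meets $\mtc{G}$ when $c>\frac1{17}$. Suppose it does not. Then $\ove{M}^K(c)$ is a non-empty open subset of $|-2K_\Sigma|/\mtf{S}_5$. Being projective, it is the whole quotient. So $(\Sigma,cC)$ is K-semistable for \emph{every} $C\in|-2K_\Sigma|$.

Take a line $E\subseteq\Sigma$, and let $F$ be the sum of the three disjoint lines meeting it. Then $-K_\Sigma\sim2E+F$. The divisor $-K_\Sigma-tE$ is nef for $0\leq t\leq1$, and has positive part $(2-t)(E+F)$ for $1\leq t\leq2$. Hence
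$$S_\Sigma(E)=\frac15\left(\int_0^1(5-2t-t^2)\,dt+\int_1^22(2-t)^2\,dt\right)=\frac{13}{15}.$$
For $C=4E+2F$, criterion (K1) requires $1-4c\geq\frac{13}{15}(1-2c)$. This means $c\leq\frac1{17}$, a contradiction.
\end{proof}

\section{Relation to K-moduli spaces}

\subsection{Computation of line bundles}

Let $f:(\mts{X},\mts{C})\to\mtc{P}$ be the universal pair, and $H=-K_{\mts{X}/\mtc{P}}$. Put $\mu=c_1(f_*\mtc{O}(H))$. Let $\xi$ be the class of the dual of the tautological line subbundle of $f_*\mtc{O}(2H)$, so that $\mts{C}\sim2H+f^*\xi$. Since $\mtc{P}$ is a smooth quotient stack, its Picard group is its first Chow group (ref. \cite{EG98}), and we may compute with Grothendieck--Riemann--Roch. In these terms the CM line bundle is $\lambda_{\CM,c}=-f_*(H-c\mts{C})^3$. We set
$$L_c:=15c\,\xi-(2-4c)\mu.$$
The following is an intrinsic form of the computations in \cite[Lemma 3.1]{Mul14} and \cite[Sections 4.1, 5.2]{Zha23}.

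\begin{prop}\label{classes}
We have $\lambda_{\CM,c}=(1-2c)^2L_c$. For the family of stable curves over $\mtc{U}$, we have $\lambda=\mu+6\xi$ and $\delta=8\mu+47\xi$. In particular,
$$13\lambda-(2-\alpha(c))\delta=\frac{13}{94-68c}\,L_c.$$
\end{prop}

\begin{proof}
By Grothendieck--Riemann--Roch for the local complete intersection morphism $f$, the class $q(k)=c_1(Rf_*\mtc{O}(kH))$ is a cubic polynomial in $k$ with quadratic coefficient $\frac14f_*H^3$. We have $q(1)=\mu$ and $q(0)=0$, and $q(-1)=0$ by duality. Evaluating $q(1)+q(-1)-2q(0)$ gives $f_*H^3=2\mu$. Since $f_*H^2=5$, we obtain
$$\lambda_{\CM,c}=-f_*\big((1-2c)H-cf^*\xi\big)^3=-2(1-2c)^3\mu+15c(1-2c)^2\xi=(1-2c)^2L_c.$$

By adjunction, $\omega_{\mts{C}/\mtc{P}}$ is the restriction of $H+f^*\xi$. As $h^0(K_X)=h^1(K_X)=0$, the Hodge bundle is $f_*\mtc{O}(H)\otimes\mtc{O}(\xi)$. So $\lambda=\mu+6\xi$. Moreover
$$\kappa=f_*\big((H+f^*\xi)^2(2H+f^*\xi)\big)=4\mu+25\xi,$$
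and Mumford's relation gives $\delta=12\lambda-\kappa=8\mu+47\xi$. Thus
$$13\lambda-(2-\alpha)\delta=(47\alpha-16)\xi+(8\alpha-3)\mu,$$
and it remains to substitute $\alpha=\alpha(c)$.
\end{proof}

\subsection{The section ring of the CM line bundle}

\begin{lemma}\label{extendG}
If $0\leq c\leq\frac1{17}$, then $R(\mtc{P},L_c)=R(\mtc{P}^\circ,L_c)$.
\end{lemma}

\begin{proof}
Write $mL_c=a\xi-b\mu$, so that $b-2a=2m(1-17c)\geq0$. Let $s$ be a section over $\mtc{P}^\circ$. If $s$ has a pole along $\mtc{G}$, then $s^{-1}$ is regular and vanishes at a general pair $(\Sigma_0,C_0)$. It is therefore enough to find, through each pair $(\Sigma_0,C_0)$, a curve that meets $\mtc{P}^\circ$ and on which $s$ is regular.

For $t\in\mb{A}^1$, let $\Sigma_t$ be the anticanonical model of the blow-up of $\mb{P}^2_{x,y,z}$ at
$$(1:0:0),\quad(0:1:0),\quad(0:0:1),\quad(1:1:t).$$
These surfaces form a flat family with central fiber $\Sigma_0$. For $t\neq0$, the map $(x:y:z)\mapsto(x:y:tz)$ induces an isomorphism $g_t:\Sigma=\Sigma_1\to\Sigma_t$. Put $\Omega=x\,dy\wedge dz-y\,dx\wedge dz+z\,dx\wedge dy$, so that $g_t^*\Omega=t\Omega$. The sections of $-kK_{\Sigma_t}$ are the expressions $F\Omega^{-k}$, where $F$ is a form of degree $3k$ with multiplicity at least $k$ at the four points.

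The six products of one of $xy,xz,yz$ with one of $x-y,\,z-tx$ give a basis of $H^0(-K_{\Sigma_t})$ for every $t$. Let $e_t$ be its wedge product. Under $g_t^*$, the three quadrics acquire the factors $1,t,t$, and the two linear forms become $x-y$ and $t(z-x)$. Counting also the six factors $\Omega^{-1}$, we get $g_t^*e_t=t^{4+3-6}e_1=te_1$.

Extend an equation of $C_0$ to a family of non-zero sections $F_t\Omega^{-2}$ of $-2K_{\Sigma_t}$, polynomial in $t$. This defines a curve $\mb{A}^1\to\mtc{P}$, along which $(F_t\Omega^{-2})^{\otimes a}\otimes e_t^{\otimes b}$ generates $-mL_c$. We have
$$g_t^*(F_t\Omega^{-2})=t^{-2}F_t(x,y,tz)\,\Omega^{-2}.$$
On $|-2K_\Sigma|$, write $s=Q\otimes e_1^{\otimes(-b)}$, where $Q$ is a form of degree $a$ on $H^0(-2K_\Sigma)$. For $t\neq0$, the value of $s$ on our generator is then
$$t^{\,b-2a}\,Q\big(F_t(x,y,tz)\,\Omega^{-2}\big).$$
This is regular at $t=0$.
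\end{proof}

\begin{theorem}\label{Kside}
For $0\leq c\leq\frac{11}{52}$, we have $\ove{M}^K(c)\simeq\Proj R(\mtc{P},L_c)$.
\end{theorem}

\begin{proof}
Suppose first that $0<c<\frac{11}{52}$. By (K3) and Propositions \ref{open} and \ref{classes}, we have $\ove{M}^K(c)=\Proj R(\mtc{M}^K(c),L_c)$. If $c>\frac1{17}$, sections over $\mtc{M}^K(c)$ extend to $\mtc{P}$ by Proposition \ref{big}. If $c\leq\frac1{17}$, they extend over $\mtc{P}^\circ$ by the same proposition, and then to $\mtc{P}$ by Lemma \ref{extendG}.

Let $c=\frac{11}{52}$. On the big open substack $\mtc{M}^K(c-\varepsilon)$ of $\mtc{P}$, the class $L_c$ is a positive multiple of the pullback of $\Lambda_c$ under the morphism in (K4). That morphism is projective and birational with normal target, so pulling back does not change the section ring of $\Lambda_c$.

Finally, $L_0$ is torsion on $\mtc{P}^\circ$, so $\Proj R(\mtc{P},L_0)$ is a point by Lemma \ref{extendG}.
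\end{proof}

\section{Hassett--Keel program in genus six}

In this section, we compute the log canonical rings of $\ove{\mtc{M}}_6$ on $\mtc{P}$ and deduce Theorem \ref{main}.

\begin{notation}
Let $\mtc{V}=\ove{\mtc{M}}_6\setminus(\Delta_1\cup\Delta_2\cup\Delta_3)$, and let $\psi:\mtc{U}\to\mtc{V}$ be the morphism $(X,C)\mapsto C$. We write $K_\alpha=K_{\ove{\mtc{M}}_6}+\alpha\delta=13\lambda-(2-\alpha)\delta$.
\end{notation}

\subsection{Log canonical rings}

\begin{lemma}\label{boundary}
If $\alpha\leq\frac12$, then $R(\ove{\mtc{M}}_6,K_\alpha)=R(\mtc{V},K_\alpha)$.
\end{lemma}

\begin{proof}
For $i=1,2,3$, take a general pencil of plane cubics, of curves of type $(2,3)$ on $\mb{P}^1\times\mb{P}^1$, and of plane quartics, respectively. Its members are integral curves of genus $i$ with at most one node, since reducible curves have codimension at least two in these systems. By the topological Euler characteristic, the number $n_i$ of singular members is $12$, $20$ and $27$, respectively. Attach a fixed general pointed curve of genus $6-i$ at a base point of the pencil. This gives a complete curve $T_i$ in $\Delta_i$ with
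$$T_i\cdot\lambda=i,\qquad T_i\cdot\delta_0=n_i,\qquad T_i\cdot\delta_i=-1,\qquad T_i\cdot\delta_j=0\quad(j\neq0,i).$$
The numbers $T_i\cdot K_\alpha$ are thus $11\alpha-9$, $19\alpha-12$ and $26\alpha-13$, and none of them is positive. A general pointed curve of genus $i$ occurs as a member of such a pencil, marked at a base point. So $T_i$ can be chosen through a general point of $\Delta_i$.

Let $s$ be a non-zero section of $mK_\alpha$ over $\mtc{V}$. Its divisor on $\ove{\mtc{M}}_6$ is $Z+\sum_{i=1}^3a_i\delta_i$, where $Z$ is effective and contains none of $\Delta_1,\Delta_2,\Delta_3$. Choosing $T_i\not\subseteq Z$, we find $a_i=T_i\cdot Z-mT_i\cdot K_\alpha\geq0$. Hence $s$ is regular.
\end{proof}

\begin{lemma}\label{psi}
The morphism $\psi$ is birational, and its image contains a general point of every prime divisor of $\mtc{V}$. Consequently $R(\mtc{V},K_\alpha)=R(\mtc{U},\psi^*K_\alpha)$.
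\end{lemma}

\begin{proof}
For $(X,C)\in\mtc{U}$, the system $|-K_X|$ restricts isomorphically to the canonical system of $C$. In particular, an automorphism of the pair is determined by its action on $C$. By Theorem \ref{classical}, each non-special smooth curve has exactly one preimage. As a general curve has no non-trivial automorphisms, $\psi$ is birational. Since special curves have codimension two, the only divisor left to consider is $\Delta_0$.

We have $H^0(T_\Sigma)=H^1(T_\Sigma)=0$. By Serre duality and the isomorphism $\Omega^1_\Sigma(-K_\Sigma)\simeq T_\Sigma$, also $H^1(T_\Sigma(2K_\Sigma))=0$. So $H^0(T_\Sigma|_C)=0$ for every $C\in|-2K_\Sigma|$, that is, the embedding $C\hookrightarrow\Sigma$ is rigid. Hence a given stable curve occurs only finitely many times in $|-2K_\Sigma|$. The singular stable members form a family of dimension $14$, because $\delta$ has degree $47\neq0$ on a general pencil. They therefore dominate $\Delta_0$.

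A section of $m\psi^*K_\alpha$ can now be written as $\psi^*s$ for a rational section $s$ of $mK_\alpha$. Suppose that $s$ has a pole along a prime divisor of $\mtc{V}$. Then $s^{-1}$ is regular and vanishes at some point of the image of $\psi$. This is impossible, since $\psi^*s$ is regular.
\end{proof}

\subsection{The last models and their walls}

\begin{theorem}\label{iso}
For $0\leq c\leq\frac{11}{52}$, we have $\ove{M}_6(\alpha(c))\simeq\ove{M}^K(c)$.
\end{theorem}

\begin{proof}
Note that $\alpha(c)<\frac12$. Apply in turn Lemma \ref{boundary}, Lemma \ref{psi} with Proposition \ref{classes}, Lemma \ref{nodal}, and Theorem \ref{Kside}:
\[\ove{M}_6(\alpha(c))\simeq\Proj R(\mtc{V},K_{\alpha(c)})\simeq\Proj R(\mtc{U},L_c)\simeq\Proj R(\mtc{P},L_c)\simeq\ove{M}^K(c).\qedhere\]
\end{proof}

\begin{corollary}\label{walls}
The walls of $\ove{M}_6(\alpha)$ below $\frac{97}{276}$ are $\frac{16}{47},\frac{35}{102},\frac{19}{55},\frac{41}{118},\frac{22}{63},\frac{47}{134}$.
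\end{corollary}

\begin{proof}
The class $\psi^*K_\alpha$ has degree $47\alpha-16$ on a general pencil in $|-2K_\Sigma|$. So $\ove{M}_6(\alpha)$ is empty for $\alpha<\alpha(0)=\frac{16}{47}$, which gives the first value. By \cite[Theorem 1.4]{Zha24}, the walls of $\ove{M}^K(c)$ in $\left(0,\frac{11}{52}\right)$ are $\frac1{17}$, a divisorial contraction, and $\frac2{19},\frac17,\frac4{23},\frac15$, which are flips. The increasing function $\alpha(c)$ sends them to the other five values.
\end{proof}

\begin{remark}
For $0<c\leq\frac1{17}$, Lemma \ref{extendG} gives $\Proj R(\mtc{P},L_c)=|-2K_\Sigma|/\mtf{S}_5$. The argument thus also reproves M\"uller's theorem that $\ove{M}_6(\alpha)$ is this quotient for $\frac{16}{47}<\alpha\leq\frac{35}{102}$ (ref. \cite[Proposition 4.3]{Mul14}).
\end{remark}

\end{document}
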